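\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Attractors of the weighted $p$-Laplacian equation]{Necessary and sufficient conditions for global attractors of the weighted parabolic $p$-Laplacian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all nonnegative locally integrable coefficients $\sigma,\beta$ for which the equation $u_t-\dv(\sigma|\nabla u|^{p-2}\nabla u)+\beta u+f(u)=g$ has a global attractor in $L^2$ for every absorbing, one-sided Lipschitz nonlinearity $f$ and every $g\in L^2$. The criterion consists of a Poincar\'e inequality and local compactness in measure. It holds for all $1<p<\infty$, on every open subset of $\R^n$, $n\ge1$, with no growth restriction on $f$, and it gives attraction in the energy norm. We also show that the compactness condition is automatic for every closable weight which is positive almost everywhere. For such weights the Poincar\'e inequality alone is necessary and sufficient.
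\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with global attractors for the equation
\begin{equation}\label{eq}
u_t-\dv(\sigma(x)|\nabla u|^{p-2}\nabla u)+\beta(x)u+f(u)=g(x),\qquad (t,x)\in(0,\infty)\times\Omega,
\end{equation}
subject to
\begin{equation}\label{ic}
u(0,x)=u_0(x).
\end{equation}
Here $1<p<\infty$, $\Omega\subset\R^n$ is open, $n\ge1$, and $g,u_0\in L^2(\Omega)$. The principal case is $\Omega=\R^n$; otherwise the homogeneous Dirichlet condition is understood. Our standing assumptions are
\begin{gather}
\sigma,\beta\in L^1_{loc}(\Omega),\qquad \sigma\ge0,\quad\beta\ge0,\label{coef}\\
f\in C(\R),\quad f(0)=0,\quad \widetilde f(s):=f(s)+cs\ \text{ is nondecreasing for some }c\ge0.\label{f1}
\end{gather}
Where indicated, we also use the sign condition
\begin{equation}\label{f2}
f(s)s\ge0,\qquad s\in\R .
\end{equation}

Attractors of \eqref{eq} have been constructed under various sufficient conditions on the coefficients. For reaction-diffusion equations in unbounded domains see \cite{ACDR,PR,RV}, for the unweighted $p$-Laplacian in $\R^n$ see \cite{Kh,YSZ}, and for weights of power type see \cite{AK1,AK2}. The result closest to ours is due to Geredeli and Khanmamedov \cite{GK}. For $p\ge2$, $n\ge2$ and $f\in C^1(\R)$ satisfying \eqref{f1}--\eqref{f2}, they obtained a global attractor in $L^2(\R^n)$ provided that
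\begin{equation}\label{GK}
\sigma^{-\frac{2n}{n(p-2)+2p}}\in L^1_{loc}(\R^n),\qquad \beta\in L^\infty(\R^n),\qquad \beta\ge\beta_0>0\ \text{ outside a ball}.
\end{equation}
More regular attractors were later studied in \cite{G}. In bounded domains, Li and Ma \cite{LM} treated semilinear equations whose energy space is not compactly embedded in $L^2$. Ma and Li \cite{ML} obtained attractors in $L^2$, in $L^q$ and in the energy space for weights with finitely many zeros such that $\liminf_{x\to z}|x-z|^{-p}\sigma(x)>0$ for all $z\in\overline\Omega$.

We go beyond these works in three respects: $(i)$ our conditions on $\sigma$ and $\beta$ are necessary as well as sufficient; $(ii)$ all $1<p<\infty$, all dimensions and all open sets are covered; $(iii)$ no negative power of $\sigma$ has to be integrable on any ball, and attraction nevertheless takes place in the energy norm.

Write $L^q_w=L^q(\Omega,w\,dx)$. The two conditions are the following.
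\begin{itemize}
\item[(P)] There is a constant $C_P>0$ such that
\[
\|\varphi\|_{L^2(\Omega)}\le C_P\big(\|\nabla\varphi\|_{L^p_\sigma}+\|\varphi\|_{L^2_\beta}\big)\qquad\text{for all }\varphi\in C_0^\infty(\Omega).
\]
\item[(C)] The set $\mathcal K=\{\varphi\in C_0^\infty(\Omega):\ |\varphi|\le1,\ \|\nabla\varphi\|_{L^p_\sigma}\le1\}$ is relatively compact in $L^1_{loc}(\Omega)$.
\end{itemize}
A \emph{global attractor} is a compact invariant subset of $L^2(\Omega)$ that attracts every bounded set. The energy space $V$ and weak solutions are defined in Section 2. We prove the following criterion.

\begin{theorem}\label{main}
Let $1<p<\infty$ and let \eqref{coef} hold. The following are equivalent.
\begin{itemize}
\item[(a)] Problem \eqref{eq}--\eqref{ic} has a global attractor for every $f$ satisfying \eqref{f1}--\eqref{f2} and every $g\in L^2(\Omega)$.
\item[(b)] It has a global attractor for every nonnegative $f\in C_0^\infty(\R)$ supported in $(0,\infty)$ and every $g\in L^2(\Omega)$.
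\item[(c)] Conditions {\rm(P)} and {\rm(C)} hold.
\end{itemize}
In this case each attractor in {\rm(a)} is compact in $V$ and attracts the bounded subsets of $L^2(\Omega)$ in the norm of $V$.
\end{theorem}

Necessity has to refer to a class of nonlinearities, as the example $\sigma=\beta=0$, $f(s)=s$ shows. For an individual pair $(f,g)$ we have the next result, which requires neither (P) nor the sign condition.

\begin{theorem}\label{single}
Let \eqref{coef}, \eqref{f1} and {\rm(C)} hold, and let $g\in L^2(\Omega)$. Then problem \eqref{eq}--\eqref{ic} has a global attractor if and only if it has a bounded absorbing set in $L^2(\Omega)$. The attractor is compact in $V$ and attracts the bounded subsets of $L^2(\Omega)$ in the norm of $V$.
\end{theorem}

We call $\sigma$ \emph{closable} if, for $\varphi_k\in C_0^\infty(\Omega)$, the convergences $\varphi_k\to0$ in $L^2(\Omega)$ and $\nabla\varphi_k\to z$ in $L^p_\sigma$ imply $z=0$ in $L^p_\sigma$. This says only that a function has at most one weighted gradient; see \cite{ABM,FOT,Z}. It turns out that this qualitative property already forces compactness.

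\begin{theorem}\label{rellich}
If $\sigma\in L^1_{loc}(\Omega)$ is closable and $\sigma>0$ a.e., then {\rm(C)} holds. For such weights, the statements of Theorem \ref{main} are therefore equivalent to {\rm(P)} alone.
\end{theorem}

Conditions \eqref{GK} imply (P) and (C), so Theorem \ref{main} contains the theorem of \cite{GK} (Remark \ref{compare}). It also applies, for instance, to $p=2$, $\sigma=|x|^2$, $\beta=0$ in $\R^n$, where (P) is Hardy's inequality.

Section 2 introduces the energy space, and Section 3 treats well-posedness. In Section 4 we prove Theorem \ref{single} and the sufficiency of (P) and (C); their necessity is proved in Section 5. Section 6 contains the proof of Theorem \ref{rellich} and makes the criterion explicit in several cases, including the case $\sigma\equiv1$, $\beta\in L^\infty(\R^n)$ for every $p$.

\section{Preliminaries}

We write $H=L^2(\Omega)$, with norm $\|\cdot\|$ and scalar product $(\cdot,\cdot)$, and $\mathcal B_R=\{u\in H:\|u\|\le R\}$. Integrals without a domain are over $\Omega$. Further, $u\vee v=\max\{u,v\}$, $u\wedge v=\min\{u,v\}$ and $u^\pm=(\pm u)\vee0$. For $M>0$ we fix $T_M\in C^\infty(\R)$ with $T_M(s)=s$ for $|s|\le M$, $0\le T_M'\le1$ and $|T_M|\le2M$.

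To include weights that are not closable, we use the standard relaxed gradient (cf.\ \cite{BBS,Z}).

\begin{definition}
Let $\Gamma$ be the closure of $\{(\varphi,\nabla\varphi):\varphi\in C_0^\infty(\Omega)\}$ in $L^2_{1+\beta}\times (L^p_\sigma)^n$, and let $V$ be the set of first components of elements of $\Gamma$. For $u\in V$, let $Du$ be the unique element of least norm in the closed affine set $\{z:(u,z)\in\Gamma\}$. We put
\[
\|u\|_V=\|u\|_{L^2_{1+\beta}}+\|Du\|_{L^p_\sigma},\qquad
\Phi(u)=\frac1p\|Du\|^p_{L^p_\sigma}+\frac12\|u\|^2_{L^2_\beta},
\]
and $\Phi=+\infty$ on $H\setminus V$.
\end{definition}

The space $V$ is the quotient of $\Gamma$ by the closed subspace of pairs $(0,z)$. Hence it is a reflexive Banach space in which $C_0^\infty(\Omega)$ is dense. By minimality, $\int\sigma|Du|^{p-2}Du\cdot z\,dx=0$ whenever $(0,z)\in\Gamma$. Thus the formula
\[
\langle Au,v\rangle=\int\sigma|Du|^{p-2}Du\cdot z\,dx+\int\beta uv\,dx,\qquad (v,z)\in\Gamma,
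\]
does not depend on the choice of $z$ and defines $A:V\to V^*$. If $\sigma$ is closable, $D$ is just the closure of $\nabla$. If $\sigma^{-1/(p-1)}\in L^1_{loc}(\Omega)$, it is the distributional gradient, by H\"older's inequality.

\begin{definition}\label{weak}
A \emph{weak solution} of \eqref{eq}--\eqref{ic} is a function $u\in C([0,\infty);H)\cap W^{1,2}_{loc}((0,\infty);H)$ with $u(0)=u_0$ such that, for a.e.\ $t>0$, we have $u(t)\in V$, $f(u(t))\in L^1_{loc}(\Omega)$ and
\[
(u_t,\varphi)+\langle Au,\varphi\rangle+\int f(u)\varphi\,dx=(g,\varphi)\qquad\text{for all }\varphi\in C_0^\infty(\Omega).
\]
\end{definition}

\begin{remark}\label{compare}
In the setting of \cite{GK} we have $\frac{2n}{n(p-2)+2p}\ge\frac1{p-1}$, since $n\ge2$. So \eqref{GK} makes $\mathcal K$ bounded in $W^{1,1}_{loc}$, which gives (C), while (P) is \cite[Lemma 2.2]{GK}. The space $V$ is then the space $W$ of \cite{GK}, and the solutions of \cite{GK} satisfy Definition \ref{weak}. By the uniqueness proved below, the two semigroups coincide.
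\end{remark}

\begin{lemma}\label{basic}
The following statements hold.
\begin{itemize}
\item[(i)] If $\{u_k\}$ is bounded in $V$ and $u_k\wto u$ in $H$, then $u_k\wto u$ in $V$ and $\Phi(u)\le\liminf\Phi(u_k)$. If moreover $u_k\to u$ in $H$ and $\Phi(u_k)\to\Phi(u)$, then $u_k\to u$ in $V$.
\item[(ii)] $\Phi$ is convex and lower semicontinuous on $H$, and for $u,v\in V$
\[
\Phi(u+v)-\Phi(u)\ge\langle Au,v\rangle=\lim_{\tau\downarrow0}\tau^{-1}\big(\Phi(u+\tau v)-\Phi(u)\big).
\]
\item[(iii)] If $\varphi$ is Lipschitz with compact support in $\Omega$, then $(\varphi,\nabla\varphi)\in\Gamma$.
\item[(iv)] $\Phi(u\vee v)+\Phi(u\wedge v)\le\Phi(u)+\Phi(v)$ for $u,v\in V$.
\item[(v)] Let $v\in V\cap L^\infty(\Omega)$ and $\eta\in C_0^\infty(\Omega)$. Then $\eta v\in V$ and $\|\eta v\|_V\le C_\eta(\|v\|_V+\|v\|_{L^\infty})$. There are uniformly bounded $\psi_k\in C_0^\infty(\Omega)$, supported in $\supp\eta$, which converge to $\eta v$ a.e.\ and weakly in $V$.
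\end{itemize}
\end{lemma}

\begin{proof}
(i) Every weak cluster point of $(u_k,Du_k)$ has the form $(u,z)\in\Gamma$, and $\|Du\|_{L^p_\sigma}\le\|z\|_{L^p_\sigma}$. This gives weak convergence in $V$ and lower semicontinuity of both terms of $\Phi$. If $\Phi(u_k)\to\Phi(u)$, both terms converge. Then $z=Du$ for every cluster point, and uniform convexity yields $Du_k\to Du$ in $L^p_\sigma$ and $u_k\to u$ in $L^2_\beta$. It remains to note that $\|D(u_k-u)\|_{L^p_\sigma}\le\|Du_k-Du\|_{L^p_\sigma}$.

(ii) The map $u\mapsto\|Du\|_{L^p_\sigma}$ is a seminorm, so $\Phi$ is convex. It is lower semicontinuous by (i). The inequality follows from the convexity of the integrands, on taking $z=D(u+v)-Du$ in the definition of $A$. It bounds the difference quotient from below. The upper bound in the limit follows from $\|D(u+\tau v)\|_{L^p_\sigma}\le\|Du+\tau Dv\|_{L^p_\sigma}$.

(iii) The mollifications of $\varphi$ and their gradients converge boundedly and a.e., with supports in a fixed compact set. Apply dominated convergence and \eqref{coef}.

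(iv) Take $\varphi_k,\psi_k\in C_0^\infty(\Omega)$ with $(\varphi_k,\nabla\varphi_k)\to(u,Du)$ and $(\psi_k,\nabla\psi_k)\to(v,Dv)$ in $\Gamma$. Almost everywhere,
\[
|\nabla(\varphi_k\vee\psi_k)|^p+|\nabla(\varphi_k\wedge\psi_k)|^p=|\nabla\varphi_k|^p+|\nabla\psi_k|^p,
\]
and the analogous identity holds for the squares of the functions. Now use (iii) and lower semicontinuity.

(v) Assume $M=\|v\|_{L^\infty}>0$. Take $\varphi_k\in C_0^\infty(\Omega)$ with $(\varphi_k,\nabla\varphi_k)\to(v,Dv)$ in $\Gamma$ and $\varphi_k\to v$ a.e. The functions $\psi_k=\eta T_M(\varphi_k)$ converge to $\eta v$ a.e.\ and in $H$, and $|\nabla\psi_k|\le|\eta||\nabla\varphi_k|+2M|\nabla\eta|$. The claim follows from (i).
\end{proof}

The next lemma is a weighted version of a theorem of Brezis and Browder \cite{BB}. It is the reason why no growth condition on $f$ is needed.

\begin{lemma}\label{BB}
Let $\Lambda\in V^*$ and $q\in L^1_{loc}(\Omega)$ satisfy $\langle\Lambda,\varphi\rangle=\int q\varphi\,dx$ for all $\varphi\in C_0^\infty(\Omega)$. If $v\in V$ and one of the functions $(qv)^\pm$ is integrable, then $qv\in L^1(\Omega)$ and $\langle\Lambda,v\rangle=\int qv\,dx$.
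\end{lemma}

\begin{proof}
For bounded $v$ with compact support, use Lemma \ref{basic}(v) with $\eta=1$ on $\supp v$. In general, take $\varphi_k\in C_0^\infty(\Omega)$ converging to $v$ in $V$ and a.e., and put $v_k=(v\wedge\varphi_k^+)\vee(-\varphi_k^-)$. Each $v_k$ is bounded, has compact support, lies between $0$ and $v$, and satisfies $|v_k-v|\le|\varphi_k-v|$. By Lemma \ref{basic}(iv) the sequence is bounded in $V$. Hence $v_k\wto v$ in $V$ and
\[
\int qv_k\,dx=\langle\Lambda,v_k\rangle\to\langle\Lambda,v\rangle .
\]
Since $(qv_k)^\pm\le(qv)^\pm$, one of the two sequences $\int(qv_k)^\pm dx$ is bounded, and therefore so is the other. Fatou's lemma gives $qv\in L^1(\Omega)$, and dominated convergence finishes the proof.
\end{proof}

\begin{lemma}\label{C}
Condition {\rm(C)} is equivalent to each of the following.
\begin{itemize}
\item[(C$_1$)] Every bounded sequence in $V$ has a subsequence converging a.e.
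\item[(C$_2$)] If $\{w_k\}$ is bounded in $V$, $|w_k|\le1$, all $w_k$ vanish outside one compact subset of $\Omega$, and $w_k\wto0$ in $H$, then $\|w_k\|\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (C) and let $\{u_k\}$ be bounded in $V$. Choose $\varphi_k\in C_0^\infty(\Omega)$ with $\|\varphi_k-u_k\|\to0$ and $\|\nabla\varphi_k\|_{L^p_\sigma}$ bounded. For fixed $M$, the functions $T_M(\varphi_k)$ lie in a multiple of $\mathcal K$, and $\|\varphi_k-T_M(\varphi_k)\|_{L^1}\le\|\varphi_k\|^2/M$. Hence $\{\varphi_k\}$ and $\{u_k\}$ are relatively compact in $L^1_{loc}(\Omega)$, and (C$_1$) follows.

Dominated convergence shows that (C$_1$) implies (C$_2$).

Assume (C$_2$), and let $\varphi_k\in\mathcal K$ and $\eta\in C_0^\infty(\Omega)$, $0\le\eta\le1$. By \eqref{coef}, $\{\eta\varphi_k\}$ is bounded in $V$, so a subsequence has a weak limit $u$. Applying (C$_2$) to $(\eta\varphi_k-u)/2$, we see that this subsequence converges in $H$. As $\eta$ is arbitrary, (C) holds.
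\end{proof}

\section{Well-posedness}

In this section only \eqref{coef} and \eqref{f1} are assumed. Let $F$ and $\widetilde F$ be the primitives of $f$ and $\widetilde f$ vanishing at $0$. Then $\widetilde F$ is convex and $0\le\widetilde F(s)\le\widetilde f(s)s$. Define on $H$
\[
\Psi(u)=\Phi(u)+\int\widetilde F(u)\,dx,\qquad E(u)=\Psi(u)-\frac c2\|u\|^2=\Phi(u)+\int F(u)\,dx .
\]
The functional $\Psi$ is nonnegative, convex and finite on $C_0^\infty(\Omega)$. It is lower semicontinuous by Lemma \ref{basic} and Fatou's lemma. We first identify its subdifferential.

\begin{lemma}\label{sub}
Let $u,h\in H$. Then $h\in\partial\Psi(u)$ if and only if $u\in V$, $\widetilde f(u)\in L^1_{loc}(\Omega)$ and
\begin{equation}\label{ell}
\langle Au,\varphi\rangle+\int\widetilde f(u)\varphi\,dx=(h,\varphi)\qquad\text{for all }\varphi\in C_0^\infty(\Omega).
\end{equation}
In this case $\widetilde f(u)u\in L^1(\Omega)$, and \eqref{ell} also holds for $\varphi=u$.
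\end{lemma}

\begin{proof}
Let $h\in\partial\Psi(u)$ and $\Psi(v)<\infty$. As $\tau$ decreases from $1$ to $0$, the quotient $\tau^{-1}(\widetilde F(u+\tau(v-u))-\widetilde F(u))$ decreases from an integrable function to $\widetilde f(u)(v-u)$. The subgradient inequality, Lemma \ref{basic}(ii) and monotone convergence show that $\widetilde f(u)(v-u)\in L^1(\Omega)$ and
\[
\langle Au,v-u\rangle+\int\widetilde f(u)(v-u)\,dx\ge(h,v-u).
\]
Taking $v=0$ we get $\widetilde f(u)u\in L^1(\Omega)$. Taking $v=\lambda\varphi$ we then get $\widetilde f(u)\in L^1_{loc}(\Omega)$, and \eqref{ell} follows on letting $\lambda\to\pm\infty$.

Conversely, assume \eqref{ell} and apply Lemma \ref{BB} with $\Lambda=h-Au$ and $q=\widetilde f(u)$. Since $qu\ge0$, we obtain the last assertion of the lemma, and $\Psi(u)<\infty$. If $\Psi(v)<\infty$, then $q(v-u)\le\widetilde F(v)-\widetilde F(u)\in L^1(\Omega)$. Thus Lemma \ref{BB} applies to $v-u$, and
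\[
(h,v-u)=\langle Au,v-u\rangle+\int q(v-u)\,dx\le\Psi(v)-\Psi(u).\qedhere
\]
\end{proof}

\begin{theorem}\label{exist}
For all $u_0,g\in H$, problem \eqref{eq}--\eqref{ic} has a weak solution such that $E(u(t))<\infty$ for $t>0$ and
\begin{equation}\label{energy}
E(u(t))-(g,u(t))+\int_s^t\|u_t\|^2d\tau=E(u(s))-(g,u(s)),\qquad 0<s<t .
\end{equation}
If $E(u_0)<\infty$, one may take $s=0$.
\end{theorem}

\begin{proof}
By Lemma \ref{sub}, the conditions imposed at a.e.\ $t$ in Definition \ref{weak} are equivalent to
\begin{equation}\label{incl}
g+cu-u_t\in\partial\Psi(u).
\end{equation}
We use the following classical result \cite[Theorem 3.6 and Proposition 3.12]{Br}. If $\Psi$ is a convex lower semicontinuous functional with dense domain in a Hilbert space $H$, then for every $u_0\in H$ the inclusion \eqref{incl} has a solution $u\in C([0,\infty);H)\cap W^{1,2}_{loc}((0,\infty);H)$ with $u(0)=u_0$. The function $\Psi(u(t))$ is locally absolutely continuous on $(0,\infty)$, and on $[0,\infty)$ if $\Psi(u_0)<\infty$, with derivative $(g+cu-u_t,u_t)$. Integration gives \eqref{energy}.
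\end{proof}

The passage from Lemma \ref{basic}(iv) to a comparison principle is familiar from the theory of nonlinear Dirichlet forms \cite{CG}.

\begin{theorem}\label{comp}
Any two weak solutions $u,v$ with the same $f$ and $g$ satisfy
\begin{equation}\label{lip}
\|(u(t)-v(t))^+\|\le e^{ct}\|(u_0-v_0)^+\|,\qquad \|u(t)-v(t)\|\le e^{ct}\|u_0-v_0\| .
\end{equation}
\end{theorem}

\begin{proof}
Put $w=u-v$, $h_1=g+cu-u_t$ and $h_2=g+cv-v_t$. By \eqref{incl}, for a.e.\ $t$,
\[
\Psi(u\wedge v)\ge\Psi(u)-(h_1,w^+),\qquad\Psi(u\vee v)\ge\Psi(v)+(h_2,w^+).
\]
The inequality of Lemma \ref{basic}(iv) also holds for $\Psi$, so adding gives $(h_1-h_2,w^+)\ge0$. Therefore $\frac12\frac d{dt}\|w^+\|^2=(w_t,w^+)\le c\|w^+\|^2$. Gronwall's lemma and continuity at $t=0$ give the first estimate. Exchanging $u$ and $v$ and adding squares gives the second.
\end{proof}

Consequently, $S(t)u_0=u(t)$ defines a continuous, order-preserving semigroup on $H$. It has the following smoothing property.

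\begin{lemma}\label{smooth}
For every $R>0$ there is $C_R$ such that each $v\in S(1)\mathcal B_R$ satisfies $\|v\|+\Psi(v)\le C_R$ and admits $h\in\partial\Psi(v)$ with $\|h\|\le C_R$.
\end{lemma}

\begin{proof}
Let $u(t)=S(t)u_0$ and $h(t)=g+cu-u_t$. The constants below are uniform in $u_0\in\mathcal B_R$. Comparing with $S(t)0$ in \eqref{lip}, we get $\|u(t)\|\le C$ on $[0,1]$. Since $\Psi(0)=0$, \eqref{incl} gives $\Psi(u)\le(h,u)$, and so $\int_0^1\Psi(u)\,dt\le C$. Choose $s\in(0,\frac12)$ with $\Psi(u(s))\le2C$. Then \eqref{energy} bounds $\Psi(u(1))$ and $\int_{1/2}^1\|u_t\|^2dt$.

Applying \eqref{lip} to time translates of $u$, we find $\|u_t(t)\|\le e^{c(t-t')}\|u_t(t')\|$ at points of differentiability $t'<t$. Hence $\|h(t)\|\le C'$ for a.e.\ $t\in(\frac34,1)$. Along a suitable sequence $t_k\uparrow1$ we have $h(t_k)\in\partial\Psi(u(t_k))$ and $h(t_k)\wto h$, where $\|h\|\le C'$. Passing to the limit in the subgradient inequality gives $h\in\partial\Psi(u(1))$.
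\end{proof}

\section{Existence of the global attractor}

Condition (P) is responsible for dissipativity.

\begin{theorem}\label{absorb}
If \eqref{coef}--\eqref{f2} and {\rm(P)} hold, then $S(t)$ has a bounded absorbing set in $H$.
\end{theorem}

\begin{proof}
By approximation, (P) holds for $u\in V$ with $Du$ in place of the gradient. With $\gamma=\min\{p,2\}>1$ and $\kappa=(2C_P)^{-\gamma}$ it yields
\begin{equation}\label{coerc}
\kappa\|u\|^\gamma\le1+\|Du\|^p_{L^p_\sigma}+\|u\|^2_{L^2_\beta}=1+\langle Au,u\rangle .
\end{equation}
By Lemma \ref{sub} we may test the equation with $u$. Using \eqref{f2}, we obtain
\[
\frac12\frac d{dt}\|u\|^2\le1+\|g\|\|u\|-\kappa\|u\|^\gamma .
\]
There is $R$ such that the right-hand side is at most $-1$ whenever $\|u\|\ge R$. Hence $\mathcal B_R$ is absorbing.
\end{proof}

Condition (C) rules out oscillation, but it allows both concentration and escape of mass to infinity. We exclude these by means of the order. Comparison with a fixed supersolution is a known way to obtain compactness in unbounded domains \cite{ACDR,RV}. Here no supersolution is assumed. Instead, we apply dissipativity to the maximum of many initial data and use a disjointness argument in the spirit of Kadec and Pe\l czy\'nski \cite{KP}.

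\begin{theorem}\label{ac}
Let \eqref{coef}, \eqref{f1} and {\rm(C)} hold, and suppose that $S(t)$ has a bounded absorbing set. If $\{\varphi_k\}$ is bounded in $H$ and $t_k\to\infty$, then $u_k=S(t_k)\varphi_k$ has a subsequence converging in $V$.
\end{theorem}

\begin{proof}
Let $\mathcal B_R$ be absorbing. For large $k$ we have $u_k\in\mathcal B_R\cap S(1)\mathcal B_R$. By Lemmas \ref{smooth} and \ref{C}, after passing to a subsequence, $u_k\to u$ a.e. Fatou's lemma gives $\|u\|\le R$. Put $z_k=|u_k-u|^2$.

Suppose that $u_k$ does not converge to $u$ in $H$. Passing to a further subsequence, we may assume that $\int z_k\,dx\ge2\delta>0$ for all $k$. Fix an integer $N>9R^2/\delta$, and then $T$ such that $S(T)\mathcal B_{\sqrt NR}\subset\mathcal B_R$. There is $k_0$ such that $t_k\ge T$ and $a_k=S(t_k-T)\varphi_k\in\mathcal B_R$ for $k\ge k_0$.

Let $I$ be any set of $N$ indices $k\ge k_0$. The functions $\underline a=\min_{k\in I}a_k$ and $\overline a=\max_{k\in I}a_k$ belong to $\mathcal B_{\sqrt NR}$, and by Theorem \ref{comp}
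\[
S(T)\underline a\le u_k\le S(T)\overline a,\qquad k\in I .
\]
Both bounds belong to $\mathcal B_R$. Hence
\begin{equation}\label{max}
\int\max_{k\in I}z_k\,dx\le\big(\|S(T)\underline a\|+\|S(T)\overline a\|+\|u\|\big)^2\le9R^2 .
\end{equation}

On the other hand, $z_k\to0$ a.e. For every nonnegative $y\in L^1(\Omega)$, dominated convergence gives $\int y\wedge z_k\,dx\to0$, and therefore
\[
\int y\vee z_k\,dx=\int (y+z_k-y\wedge z_k)\,dx\ge\int y\,dx+\delta\qquad\text{for large }k .
\]
Start from $y=0$ and use this $N$ times, each time taking for $y$ the maximum of the functions already chosen. We obtain a set $I$ as above with $\int\max_{k\in I}z_k\,dx\ge N\delta$, contrary to \eqref{max}. Thus $u_k\to u$ in $H$.

By Lemma \ref{smooth}, $\Psi(u_k)$ is bounded and there is a bounded sequence $h_k\in\partial\Psi(u_k)$. Hence $\Psi(u)<\infty$ and
\[
\limsup_{k\to\infty}\Psi(u_k)\le\Psi(u)+\lim_{k\to\infty}(h_k,u_k-u)=\Psi(u).
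\]
Both summands of $\Psi$ are lower semicontinuous, so $\Phi(u_k)\to\Phi(u)$. Lemma \ref{basic}(i) gives $u_k\to u$ in $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
The unit neighbourhood of a global attractor is a bounded absorbing set. Conversely, a continuous semigroup on a Banach space which has a bounded absorbing set and is asymptotically compact has a global attractor $\mathcal A$ \cite[Chapter I, Section 1]{T}. Asymptotic compactness is provided by Theorem \ref{ac}.

The limit in Theorem \ref{ac} belongs to $\mathcal A$, because $\mathcal A$ is closed and attracting in $H$. By invariance, every sequence in $\mathcal A$ has the form $S(k)\varphi_k$ with $\varphi_k\in\mathcal A$, so $\mathcal A$ is compact in $V$. If a bounded set were not attracted in $V$, some sequence $S(t_k)\varphi_k$ as in Theorem \ref{ac} would stay at a positive $V$-distance from $\mathcal A$, which is impossible.
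\end{proof}

Theorems \ref{absorb} and \ref{single} prove the implication (c)$\Rightarrow$(a) and the last assertion of Theorem \ref{main}. The implication (a)$\Rightarrow$(b) is trivial.

\section{Necessity of the conditions}

We now prove (b)$\Rightarrow$(c). For (P) it is enough to consider $f=0$.

\begin{lemma}\label{necP}
Let $f=0$. If for every $g\in H$ equation \eqref{eq} has a solution bounded in $H$ on $[0,\infty)$, then {\rm(P)} holds.
\end{lemma}

\begin{proof}
Fix $g$ and a bounded solution $u$. By \eqref{energy}, $\sup_{t\ge1}\Phi(u(t))<\infty$ and $\int_1^\infty\|u_t\|^2dt<\infty$. Choose times $t_k\ge1$ at which the equation holds and such that $\|u_t(t_k)\|\to0$. For $\varphi\in C_0^\infty(\Omega)$, H\"older's inequality gives
\[
|(g,\varphi)|=\lim_{k\to\infty}|\langle Au(t_k),\varphi\rangle|\le C_g\big(\|\nabla\varphi\|_{L^p_\sigma}+\|\varphi\|_{L^2_\beta}\big).
\]
So the set of $\varphi\in C_0^\infty(\Omega)$ with $\|\nabla\varphi\|_{L^p_\sigma}+\|\varphi\|_{L^2_\beta}\le1$ is weakly bounded in $H$. By the uniform boundedness principle it is bounded, which is (P).
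\end{proof}

The main step is the following theorem. Its proof turns a failure of weak lower semicontinuity into a force $g$ for which there is a noncompact sequence of almost stationary states.

\begin{theorem}\label{wlsc}
Let \eqref{coef}--\eqref{f2} and {\rm(P)} hold, with $f$ fixed. If \eqref{eq}--\eqref{ic} has a global attractor for every $g\in H$, then $E$ is sequentially weakly lower semicontinuous on $H$.
\end{theorem}

\begin{proof}
The functional $E$ is lower semicontinuous in the norm of $H$. By \eqref{f2}, $E\ge\Phi\ge0$, so its sublevel sets are bounded in view of \eqref{coerc}. Put
\[
\overline E(v)=\inf\Big\{\liminf_{k\to\infty}E(v_k):\ v_k\wto v\text{ in }H\Big\}.
\]
The weak topology is metrizable on bounded subsets of $H$. A diagonal argument therefore shows that this infimum is attained and that $\overline E$ is sequentially weakly lower semicontinuous. Clearly $0\le\overline E\le E$. Suppose that $\overline E(\phi)<E(\phi)$ for some $\phi\in H$.

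\emph{Step 1: choice of $g$.} For $\mu>0$, the functional $\overline E+\mu\|\cdot-\phi\|^2$ has a minimizer $v^\mu$, and
\[
\overline E(v^\mu)+\mu\|v^\mu-\phi\|^2\le\overline E(\phi).
\]
Hence $v^\mu\to\phi$ in $H$ as $\mu\to\infty$, and $\liminf E(v^\mu)\ge E(\phi)>\overline E(\phi)$. We can thus fix $\mu$ so that $v=v^\mu$ satisfies
\begin{equation}\label{gap}
\overline E(v)<E(v).
\end{equation}
Set $g=2\mu(\phi-v)$. Expanding the square, we write the minimality of $v$ as
\begin{equation}\label{prox}
\overline E(v)-(g,v)\le\overline E(w)-(g,w)+\mu\|w-v\|^2,\qquad w\in H .
\end{equation}
Let $S(t)$ and $\mathcal A$ be the semigroup and the attractor corresponding to this $g$.

\emph{Step 2: almost stationary states.} Choose $v_k\wto v$ with $E(v_k)<\infty$ and $E(v_k)\to\overline E(v)$. Put $\tau=1/(2\mu)$ and $w_k=S(\tau)v_k$. By \eqref{energy} and the Cauchy--Schwarz inequality,
\[
E(w_k)-(g,w_k)+2\mu\|w_k-v_k\|^2\le E(v_k)-(g,v_k).
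\]
The sequence $\{w_k\}$ is bounded by \eqref{lip}. Passing to a subsequence, we have $w_k\wto w$ and $\|w_k-v_k\|\to d\ge\|w-v\|$. Together with \eqref{prox} this gives
\[
\overline E(w)-(g,w)+2\mu d^2\le\overline E(v)-(g,v)\le\overline E(w)-(g,w)+\mu d^2 .
\]
The first inequality shows that $\overline E(w)$ is finite, so $d=0$. By \eqref{lip}, for every fixed $m\in\mathbb N$,
\[
\|S(m\tau)v_k-v_k\|\le\sum_{j=0}^{m-1}e^{cj\tau}\|w_k-v_k\|\to0\qquad(k\to\infty).
\]

\emph{Step 3: conclusion.} For every $m$ we now have
\[
\limsup_{k\to\infty}\dist_H(v_k,\mathcal A)\le\sup_k\dist_H(S(m\tau)v_k,\mathcal A).
\]
The right-hand side tends to zero as $m\to\infty$, since $\{v_k\}$ is bounded. As $\mathcal A$ is compact, $\{v_k\}$ is relatively compact, and so $v_k\to v$ in $H$. Then $E(v)\le\lim E(v_k)=\overline E(v)$, which contradicts \eqref{gap}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
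Assume (b). Lemma \ref{necP} gives (P). Suppose that (C) fails. By Lemma \ref{C}, there are a compact set $K\subset\Omega$ and a bounded sequence $\{w_k\}$ in $V$ such that
\[
|w_k|\le1,\qquad w_k=0\text{ outside }K,\qquad w_k\wto0\text{ in }H,\qquad\|w_k\|\to\delta>0 .
\]
Take $\phi\in C_0^\infty(\Omega)$ with $\phi=2$ on $K$, and put $L=\sup_k\Phi(\phi+w_k)<\infty$. Fix $\lambda>2L/\delta^2$ and choose $f$ as in (b) with $f(s)=\lambda(4-s)$ for $1\le s\le3$. Then $F(\phi+w_k)-F(\phi)=\lambda(2w_k-\frac12w_k^2)$ a.e.\ in $\Omega$, and $\int w_k\,dx\to0$. Hence
\[
\limsup_{k\to\infty}E(\phi+w_k)\le E(\phi)+L-\tfrac12\lambda\delta^2<E(\phi).
\]
Since $\phi+w_k\wto\phi$, this contradicts Theorem \ref{wlsc}.
\end{proof}

\section{Verification of the conditions}

We start with Theorem \ref{rellich}. By duality, closability supplies many vector fields with square integrable divergence. We freeze these fields at a Lebesgue point and control the error by a weak type $(1,1)$ estimate. This device is taken from the work of De Philippis and Rindler on measures satisfying a differential constraint \cite{DR}, and is related to Allard's strong constancy lemma. Connections between closability and vector fields with controlled divergence appear in \cite{ABM,BBS}.

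\begin{proof}[Proof of Theorem \ref{rellich}]
\emph{Step 1: vector fields.} Let $p'=p/(p-1)$. If $\xi\in(L^{p'}_\sigma)^n$, then $\sigma\xi$ is locally integrable. Consider the linear space
\[
X=\{\xi\in(L^{p'}_\sigma)^n:\ \dv(\sigma\xi)\in H\}.
\]
Let $0\ne z\in(L^p_\sigma)^n$. By closability, $(0,z)$ is not in the closure of the graph of $\nabla$ in $H\times(L^p_\sigma)^n$. The Hahn--Banach theorem gives $h\in H$ and $\xi\in(L^{p'}_\sigma)^n$ with $\int\sigma\xi\cdot z\,dx\ne0$ and $(h,\varphi)+\int\sigma\xi\cdot\nabla\varphi\,dx=0$ for all $\varphi\in C_0^\infty(\Omega)$. In particular $\xi\in X$. So $X$ has trivial annihilator and is dense in $(L^{p'}_\sigma)^n$.

Choose a sequence $\{\xi_j\}\subset X$ which is dense in $(L^{p'}_\sigma)^n$, and put $b_j=\sigma\xi_j$. Since $\sigma>0$ a.e., on each compact subset of $\Omega$ every coordinate vector $e_i$ is the a.e.\ limit of a subsequence of $\{\xi_j\}$. Hence the vectors $b_j(x)$ span $\R^n$ for a.e.\ $x\in\Omega$.

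If $b=\sigma\xi$ with $\xi\in X$, and $v\in V$ is bounded with compact support in $\Omega$, then
\begin{equation}\label{prod}
\dv(vb)=v\dv b+b\cdot Dv,\qquad\|\dv(vb)\|_{L^1}\le C_b\|v\|_V .
\end{equation}
Indeed, the identity holds for smooth $v$. It passes to the limit along the approximations of Lemma \ref{basic}(v), because $D:V\to(L^p_\sigma)^n$ is now linear and bounded. The estimate is H\"older's inequality.

\emph{Step 2: a weak type estimate.} Let $U$ be the fundamental solution of the Laplacian in $\R^n$. Suppose that the functions $v,h^i$ and the vector fields $G^i$ are integrable and compactly supported, and that $\partial_iv=\dv G^i+h^i$ for $i=1,\dots,n$. Then
\begin{equation}\label{CZ}
\Big|\Big\{\Big|v-\sum_i\partial_iU*h^i\Big|>\lambda\Big\}\Big|\le\frac{C_n}\lambda\sum_i\|G^i\|_{L^1},\qquad\lambda>0 .
\end{equation}
For smooth data this follows from the identity $v-\sum_i\partial_iU*h^i=\sum_{i,j}\partial_i\partial_j(U*G^i_j)$ and the Calder\'on--Zygmund theorem, by which $G\mapsto\partial_i\partial_j(U*G)$ is of weak type $(1,1)$ \cite[Chapters II and III]{St}. (For $n=1$ this operator is the identity.) The general case follows by mollification and Fatou's lemma.

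\emph{Step 3: proof of {\rm(C$_2$)}.} Let $\{w_k\}$ be as in (C$_2$). It suffices to show that if $w_k^2\to m$ weakly-$*$ in $L^\infty(\Omega)$ along a subsequence, then $m=0$ a.e. Almost every $x_0\in\Omega$ is a Lebesgue point of $m$ and of all $b_j$ at which the vectors $b_j(x_0)$ span $\R^n$. Fix such a point. There are finite linear combinations $b^1,\dots,b^n$ of the fields $b_j$ with $b^i(x_0)=e_i$, and then
\[
\omega(r):=r^{-n}\sum_i\int_{B(x_0,2r)}|b^i-e_i|\,dx\to0\qquad(r\to0).
\]
For small $r$, take $\eta\in C_0^\infty(B(x_0,2r))$ with $0\le\eta\le1$ and $\eta=1$ on $B(x_0,r)$. The functions $v_k=\eta w_k$ are bounded in $V$ by Lemma \ref{basic}(v), and
\[
\partial_iv_k=\dv G_k^i+h_k^i,\qquad G_k^i=v_k(e_i-b^i),\qquad h_k^i=\dv(v_kb^i).
\]
Here $\sum_i\|G_k^i\|_{L^1}\le\omega(r)r^n$. By \eqref{prod}, the functions $h_k^i$ are bounded in $L^1$, and they are supported in $\supp\eta$. They tend to zero as distributions, because $w_k\to0$ weakly-$*$ in $L^\infty(\Omega)$.

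Since $\nabla U\in L^1_{loc}(\R^n)$, the Kolmogorov--Riesz criterion shows that $\{\partial_iU*h_k^i\}_k$ is relatively compact in $L^1_{loc}(\R^n)$. It therefore tends to zero in that space. Now \eqref{CZ} gives
\[
\limsup_{k\to\infty}\big|\{x\in B(x_0,r):|w_k(x)|>2\lambda\}\big|\le C_n\lambda^{-1}\omega(r)r^n .
\]
As $|w_k|\le1$, it follows that
\[
\frac1{|B(x_0,r)|}\int_{B(x_0,r)}m\,dx\le4\lambda^2+C_n'\lambda^{-1}\omega(r).
\]
Letting $r\to0$ and then $\lambda\to0$, we obtain $m(x_0)=0$.
\end{proof}

\begin{example}
Let $\Omega=\R^n$, $n\ge2$, and let $\{x_j\}$ be dense in $\R^n$. Put
\[
\psi(x)=\sum_{j\ge1}2^{-j}\Big(\big(\log^+|x-x_j|^{-1}\big)^{1/3}-1\Big)^+,\qquad\sigma=\exp(-e^\psi).
\]
Then $\psi\in W^{1,2}(\R^n)$ and $0<\sigma\le1$ a.e. Since $e^{\psi(x)}/\log|x-x_j|^{-1}\to\infty$ as $x\to x_j$, no negative power of $\sigma$ is integrable on any ball.

Nevertheless $\sigma$ is closable. For $\eta\in C_0^\infty(\R^n)$ and $\chi\in C_0^\infty(\R)$, the function $\rho=\eta\,\chi(\psi)$ lies in $W^{1,2}(\R^n)$, has compact support and satisfies $|\rho|\le C\sigma$. If $\varphi_k\to0$ in $H$ and $\nabla\varphi_k\to z$ in $L^p_\sigma$, then $\int\rho z\,dx=-\lim\int\varphi_k\nabla\rho\,dx=0$. As $\eta$ and $\chi$ are arbitrary, $z=0$. So with $\beta\equiv1$ all statements of Theorem \ref{main} hold.
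\end{example}

For weights depending on one variable, and in particular for $\Omega=\R$, condition (C) can be read off directly. The singular set used below is the one in Hamza's closability criterion \cite[Theorem 3.1.6]{FOT}.

\begin{proposition}\label{layer}
If $\sigma^{-1/(p-1)}$ is integrable in a neighbourhood of almost every point of $\Omega$, then {\rm(C)} holds. If $\Omega=\R^n$ and $\sigma(x)=a(x_1)$, the converse is also true.
\end{proposition}

\begin{proof}
Under the first assumption, H\"older's inequality shows that $\mathcal K$ is bounded in $W^{1,1}_{loc}(O)$ for an open set $O\subset\Omega$ of full measure. Since $\mathcal K$ is uniformly bounded, Rellich's theorem gives (C).

For the converse, let $\Sigma\subset\R$ be the closed set of points near which $a^{-1/(p-1)}$ is not integrable. Suppose that it contains a compact set $K$ with $|K|>0$. Let $J$ be a bounded interval centred at a point of $K$, and put $h=(a+\nu)^{-1/(p-1)}\mathbf 1_J$ for $\nu>0$. The Lipschitz function $\rho(s)=\int_{-\infty}^sh\big/\int_Jh$ rises from $0$ to $1$ across $J$. Since $ah^p\le h$,
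\begin{equation}\label{jump}
\int_\R a|\rho'|^pds\le\Big(\int_Jh\,ds\Big)^{1-p}\to0\qquad(\nu\to0).
\end{equation}
For $k\ge1$, choose points $s_0<\dots<s_{2^k}$ of $K$ with $|K\cap(-\infty,s_j]|=j2^{-k}|K|$. Let $\chi_k$ be the indicator function of the union of the intervals $[s_{2i},s_{2i+1}]$, $0\le i<2^{k-1}$. Then $\|\chi_k-\chi_l\|_{L^1(K)}=|K|/2$ for $k\ne l$.

Replacing each jump by a transition as in \eqref{jump}, we obtain Lipschitz functions $\psi_k$ with $0\le\psi_k\le1$, $\|\psi_k-\chi_k\|_{L^1(\R)}\to0$ and $\int_\R a|\psi_k'|^pds\le1$. Take $\eta\in C_0^\infty(\R^n)$ equal to $1$ on $K\times[0,1]^{n-1}$. The sequence $\eta(x)\psi_k(x_1)$ is bounded in $V$ and has no a.e.\ convergent subsequence, so (C$_1$) fails.
\end{proof}

\begin{remark}
Let $\Omega=\R^n$ and $\beta\ge\beta_0>0$, so that (P) holds. Then, for $s>0$, the hypothesis $\sigma^{-s}\in L^1_{loc}(\R^n)$ guarantees statement (a) of Theorem \ref{main} if and only if $s\ge1/(p-1)$. Sufficiency follows from Proposition \ref{layer}. For the other direction, enumerate the rationals as $\{q_j\}$ and take $\sigma(x)=a(x_1)$ with
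\[
a(t)^{-1/(p-1)}=1+\sum_{j\ge1}2^{-j}|t-q_j|^{-1}.
\]
The right-hand side is integrable on no interval, so (C) fails. Its powers with exponent in $(0,1)$ are locally integrable by subadditivity, so $\sigma^{-s}\in L^1_{loc}(\R^n)$ for all $0<s<1/(p-1)$.
\end{remark}

On the line, (C) thus forces $\sigma>0$ a.e. In higher dimensions this is false: diffusion on a set of arbitrarily small measure can be enough.

\begin{proposition}
Let $\Omega=\R^n$, $n\ge2$, and $\varepsilon>0$. There is a closable weight $\sigma$ which satisfies {\rm(C)} and has $|\{\sigma>0\}|<\varepsilon$.
\end{proposition}

\begin{proof}
Consider the dyadic cubes $Q$ of side $\ell(Q)\le1$. Let $x_Q$ be the centre of $Q$, and choose radii $0<r_Q\le\ell(Q)/4$. Fix $0\le\zeta\in C_0^\infty(B(0,1))$ with integral $1$, and put $m_Q\varphi=\int\varphi(x_Q+r_Qy)\zeta(y)\,dy$. If $\ell(Q)<1$ and $Q'$ is the parent of $Q$, set
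\[
\mu_Q(x)=\int_0^1r_s^{-n}\zeta\Big(\frac{x-x_s}{r_s}\Big)ds,\qquad(x_s,r_s)=s(x_Q,r_Q)+(1-s)(x_{Q'},r_{Q'}).
\]
This is a continuous probability density. Its support lies in $Q'$ and has measure at most $C(r_Q+r_{Q'})^{n-1}$. Differentiating $\varphi(x_s+r_sy)$ in $s$ gives
\[
|m_Q\varphi-m_{Q'}\varphi|\le\sqrt n\,\ell(Q)\int\mu_Q|\nabla\varphi|\,dx .
\]

Let $\sigma=\sum_{\ell(Q)<1}\ell(Q)^{1/2}|Q|\,\mu_Q$. Its integral over a unit dyadic cube $Q_0$ is $\sum_{j\ge1}2^{-j/2}<\infty$. If the radii are chosen with $\sum_Qr_Q^{n-1}$ small enough, then $|\{\sigma>0\}|<\varepsilon$. Being lower semicontinuous, $\sigma$ is locally bounded away from zero on the open set $\{\sigma>0\}$, and hence it is closable.

For $\varphi\in\mathcal K$, the step functions $P_j\varphi=\sum_{\ell(Q)=2^{-j}}(m_Q\varphi)\mathbf 1_Q$ converge uniformly to $\varphi$. Telescoping and using H\"older's inequality, we get
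\[
\|\varphi-P_j\varphi\|_{L^1(Q_0)}\le\sqrt n\,2^{-j/2}\int_{Q_0}\sigma|\nabla\varphi|\,dx\le C2^{-j/2}.
\]
The restrictions of $P_j\varphi$, $\varphi\in\mathcal K$, to $Q_0$ form a bounded subset of a finite-dimensional space. So $\mathcal K$ is totally bounded in $L^1(Q_0)$.
\end{proof}

Finally, we treat the ordinary $p$-Laplacian. For $p=2$ the condition below is equivalent to the criterion of Arendt and Batty \cite{AB} for exponential stability of the linear heat equation with absorption. The proof uses standard arguments for Sobolev-type inequalities (cf.\ \cite{M}). Call a cube $Q$ with sides parallel to the axes \emph{$\delta$-poor} if $\int_Q\beta\,dx<\delta|Q|$.

\begin{theorem}
Let $\Omega=\R^n$, $\sigma\equiv1$, $0\le\beta\in L^\infty(\R^n)$, $1<p<\infty$ and $p_*=\frac{2n}{n+2}$. The statements of Theorem \ref{main} hold
\begin{itemize}
\item[(i)] for $p<p_*$, if and only if $\operatorname{ess\,inf}\beta>0$;
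\item[(ii)] for $p=p_*$, always;
\item[(iii)] for $p_*<p\le2$, if and only if for some $\delta>0$ the $\delta$-poor cubes have bounded side lengths;
\item[(iv)] for $p>2$, if and only if for some $\delta>0$ the sums $\sum_j\ell(Q_j)^{n+\frac{2p}{p-2}}$ over finite families of disjoint $\delta$-poor cubes are bounded.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (C) holds by Rellich's theorem, so we have to characterize (P). Case (ii) is the Sobolev inequality. Put $\theta=1+\frac n2-\frac np$, which has the sign of $p-p_*$. For $p>2$ put also $r=\frac{2p}{p-2}$, so that $\theta r=n+r$.

Assume (P). Fix $\zeta\in C_0^\infty((0,1)^n)$ with $\|\zeta\|=1$, and let $\zeta_Q$ be its copy rescaled to $Q$ and normalized in $H$. Choose $\delta>0$ with $C_P\sqrt\delta\,\|\zeta\|_{L^\infty}\le\frac12$. Let $Q_j$ be finitely many disjoint $\delta$-poor cubes with sides $\ell_j$, and let $\varphi=\sum_ja_j\zeta_{Q_j}$. Then $C_P\|\varphi\|_{L^2_\beta}\le\frac12\|\varphi\|$, so (P) yields
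\[
\Big(\sum_ja_j^2\Big)^{1/2}\le C\Big(\sum_j|a_j|^p\ell_j^{-\theta p}\Big)^{1/p}.
\]
For a single cube this says $\ell(Q)^\theta\le C$. If $\theta<0$, small cubes are not $\delta$-poor, and so $\beta\ge\delta$ a.e. If $\theta>0$, we obtain the condition in (iii). If $p>2$, the choice $a_j=\ell_j^{\theta r/2}$ gives the condition in (iv).

Sufficiency in (i) is obvious. In cases (iii) and (iv) the $\delta$-poor cubes have bounded sides. Let $P_i$ be the maximal dyadic cubes among those having a $\delta$-poor child. They are disjoint and, by maximality, not $\delta$-poor. By the Lebesgue differentiation theorem, $\beta\ge\delta$ a.e.\ outside their union.

Let $\varphi\in C_0^\infty(\R^n)$, and let $\varphi_i$ be its mean over $P_i$. Then
\[
\sqrt{\delta|P_i|}\,|\varphi_i|\le\|\sqrt\beta\,\varphi\|_{L^2(P_i)}+\|\beta\|_{L^\infty}^{1/2}\|\varphi-\varphi_i\|_{L^2(P_i)},
\]
and $\|\varphi-\varphi_i\|_{L^2(P_i)}\le C\ell(P_i)^\theta\|\nabla\varphi\|_{L^p(P_i)}$ by the Sobolev--Poincar\'e inequality. Hence
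\[
\|\varphi\|^2\le C\|\varphi\|^2_{L^2_\beta}+C\sum_i\ell(P_i)^{2\theta}\|\nabla\varphi\|^2_{L^p(P_i)}.
\]
For $p\le2$ the last sum is at most $C\|\nabla\varphi\|_{L^p}^2$, because the sides are bounded. For $p>2$, H\"older's inequality bounds it by $\big(\sum_i\ell(P_i)^{\theta r}\big)^{2/r}\|\nabla\varphi\|^2_{L^p}$. This series converges, since each $P_i$ contains a $\delta$-poor cube of half its side. Thus (P) holds.
\end{proof}

For example, a bounded, nonnegative, $\mathbb Z^n$-periodic coefficient $\beta\not\equiv0$ that vanishes on some ball yields a global attractor for all admissible $f$ and $g$ exactly when $\frac{2n}{n+2}\le p\le2$.

\end{document}
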